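\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\hg}{\mathfrak h}
\newcommand{\cg}{\mathfrak c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ov}{\overline}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[Quasi-K\"ahler manifolds of nonnegative Chern--Ricci curvature]{Quasi-K\"ahler manifolds of nonnegative Chern--Ricci curvature and the splitting of their universal covers}
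\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a decomposition theorem of Beauville--Bogomolov type for compact quasi-K\"ahler manifolds with nonnegative second Chern--Ricci curvature. The universal cover is the product of an almost K\"ahler manifold, a rescaled compact nearly K\"ahler manifold, a $2$-step nilpotent extension of a locally hyperk\"ahler or flat base, and six-dimensional manifolds whose Nijenhuis tensor has rank one. All four kinds of factor occur. When the Chern bisectional curvature is nonnegative, the only non-symplectic factor is a Chern-flat $2$-step nilpotent Lie group.
\end{abstract}

\maketitle

\section{Introduction}
An almost Hermitian manifold $(M,g,J)$ with fundamental form $\omega$ is \emph{quasi-K\"ahler}, or $(1,2)$-symplectic, if $d\omega$ has type $(3,0)+(0,3)$. The best known examples are the almost K\"ahler and the nearly K\"ahler manifolds. A third family was found by Di Scala and Vezzoni \cite{DV}, who proved that a compact quasi-K\"ahler manifold with trivial Chern holonomy is a $2$-step nilmanifold. Di Scala, Lauret and Vezzoni \cite{DLV} then identified the Lie algebras involved with the complex $2$-step nilpotent ones.

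The purpose of this paper is to pass from flatness to a sign condition on the Ricci curvature, as the theorems of Cheeger--Gromoll \cite{CG} and Beauville--Bogomolov \cite{Be,Bo} do in Riemannian and K\"ahler geometry. If $R$ is the curvature of the Chern connection $\nabla$ and $\{e_i\}$ is a unitary $(1,0)$-frame, the \emph{second Chern--Ricci curvature} is the Hermitian endomorphism
$$
K=\sum_i R(e_i,\bar e_i)\in\End(T^{1,0}M).
$$
For a K\"ahler metric it is the Ricci operator. It turns out that the single condition $K\ge0$ almost forces $M$ to be built from the three families above, once the third one is enlarged as follows.

\begin{definition}\label{nil}
Let $Y$ be a Riemannian product of a flat K\"ahler manifold and of hyperk\"ahler manifolds. Let $\sigma_1,\dots,\sigma_q$ be linearly independent parallel $(2,0)$-forms on $Y$ without common kernel, and let $\beta_\alpha$ be complex $1$-forms with $d\beta_\alpha=\bar\sigma_\alpha$. On $Y\times\CC^q$ put $\theta_\alpha=dw_\alpha+\beta_\alpha$, declare the $\theta_\alpha$ and the $(1,0)$-forms of $Y$ to be of type $(1,0)$, and take the metric $g_Y+\sum|\theta_\alpha|^2$. An almost Hermitian manifold locally isomorphic to such a model is said to be of \emph{nilpotent type}.
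\end{definition}

For flat $Y$ these are the groups of \cite{DV,DLV}. Our main result is the following.

\begin{theorem}\label{th1}
Let $(M,g,J)$ be a compact connected quasi-K\"ahler manifold with $K\ge0$. Then $d\omega$ is parallel for $\nabla$, and the universal cover is a product of almost Hermitian manifolds
$$
\tM=M_0\times M_1\times M_2\times P_1\times\dots\times P_r,
$$
where $r\ge 0$, each $M_i$ may be a point, and
\begin{enumerate}
\item[1.] $M_0$ is almost K\"ahler;
\item[2.] $M_1$ is compact, and its metric is $g'(H\cdot,\cdot)$, where $(g',J)$ is strictly nearly K\"ahler and $H$ is positive and parallel for the Chern connection of $g'$;
\item[3.] $M_2$ is of nilpotent type;
\item[4.] each $P_j$ has real dimension six, and its Nijenhuis tensor has complex rank one and is not parallel.
\end{enumerate}
On all factors other than $M_0$ we have $K=0$.
\end{theorem}

By Nagy's theorem \cite{N2}, $(M_1,g')$ is in turn a product of homogeneous spaces, twistor spaces of positive quaternionic K\"ahler manifolds and six-dimensional nearly K\"ahler manifolds. The hypothesis of Theorem \ref{th1} involves only a trace of the $(1,1)$-part of $R$. Nevertheless it makes the whole torsion parallel, except on $M_0$ and on the $P_j$. Two consequences are worth recording.

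\begin{corollary}\label{cor}
Let $M$ be as in Theorem \ref{th1}.
\begin{enumerate}
\item[1.] If $\dim_\RR M\ge8$ and the restricted holonomy of $\nabla$ is irreducible, then $M$ is almost K\"ahler or nearly K\"ahler.
\item[2.] If $b_2(M)=0$, then $M_0$ and $M_2$ are points.
\end{enumerate}
\end{corollary}

Under a stronger sign condition only the groups of \cite{DV,DLV} survive. Recall that an almost complex structure on a Lie algebra is \emph{anti-bi-invariant} if $[Jx,y]=-J[x,y]$.

\begin{theorem}\label{th2}
Let $(M,g,J)$ be a compact connected quasi-K\"ahler manifold whose Chern bisectional curvature $g(R(v,\bar v)w,\bar w)$, $v,w\in T^{1,0}M$, is nonnegative. Then $\tM=M_0\times G$, where $M_0$ is almost K\"ahler and $G$ is a Chern-flat $2$-step nilpotent Lie group with a left-invariant metric and an anti-bi-invariant structure. If the bisectional curvature vanishes, then $R=0$.
\end{theorem}

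The structure results for quasi-K\"ahler manifolds that we know of assume control of the $(2,0)$-part of $R$, or equivalently of the $(0,1)$-derivative of the torsion. This is the case for nearly K\"ahler manifolds \cite{G,Ki,N2}, for manifolds satisfying a Gray identity or the first Bianchi identity \cite{DV1,N3}, and for the integrability criterion of Yu \cite{Yu}, which also involves $K$. A splitting theorem for almost K\"ahler manifolds of nonnegative \emph{Riemannian} Ricci curvature is proved in \cite{NNP}. On complex manifolds the condition $K\ge0$ goes back to the Bochner formula of Kobayashi and Wu \cite{KW}; see also \cite{CDP}.

That formula gives $\nabla d\omega=0$ at once, and the difficulty is to control the rest of the torsion. We show that, transversally to the kernel of $d\omega$, the Nijenhuis tensor is obtained from $d\omega$ by inserting a Hermitian operator $H$. In dimension six this is the Hermitian form studied by Bryant \cite{Br}. In higher dimensions $H$ is a grading of $d\omega$, and its derivative lies in a prolongation of the stabilizer of $d\omega$. The use of the stabilizer of a parallel tensor is borrowed from \cite{CS,N2}.

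It is natural to ask whether the list in Theorem \ref{th1} can be shortened.
\begin{itemize}
\item[(Q1)] Which strictly nearly K\"ahler manifolds occur as $M_1$?
\item[(Q2)] Are there compact manifolds of nilpotent type other than the Chern-flat ones?
\item[(Q3)] Do the factors $P_j$ exist?
\end{itemize}
In Section \ref{ex} we show that every compact simply connected strictly nearly K\"ahler manifold occurs, that (Q2) is answered by torus bundles over K3 surfaces, and that (Q3) is answered by $S^2\times T^4$. We do not classify the factors $M_0$ and $P_j$, and our description of $M_2$ is local.

\section{Preliminaries}\label{pre}
Put $T=T^{1,0}M$ and extend $g$ complex bilinearly. Indices refer to a unitary frame of $T$, and $\xi^*$ is the Hermitian adjoint of $\xi\in\End T$. The \emph{Chern connection} is the unique connection with $\nabla g=\nabla J=0$ whose torsion $\tau$ satisfies $\tau(e_i,\bar e_k)=0$. The word \emph{parallel} always refers to it. We use
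$$
R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]},\qquad R_{i\bar jk\bar l}=g(R(e_i,\bar e_j)e_k,\bar e_l),
$$
so that $\ov{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$ and $\nabla^2_{x,y}-\nabla^2_{y,x}=R(x,y)-\nabla_{\tau(x,y)}$.

The quasi-K\"ahler condition means that $\tau(e_i,e_k)$ has type $(0,1)$. Then $\tau$ is a constant multiple of the Nijenhuis tensor. Set
$$
N_{ikl}=g(\tau(e_i,e_k),e_l),\qquad \psi_{ikl}=N_{ikl}+N_{kli}+N_{lik}.
$$
The $3$-form $\psi$ is a constant multiple of $(d\omega)^{3,0}$. Thus $M$ is almost K\"ahler if $\psi=0$, and nearly K\"ahler if $N$ is totally skew. In the latter case it is \emph{strictly} nearly K\"ahler if $\psi$ has no kernel.

The Bianchi identities, with $\mathfrak S$ the cyclic sum, are
\begin{gather}
\mathfrak S\,R(x,y)z=\mathfrak S\,\big((\nabla_x\tau)(y,z)+\tau(\tau(x,y),z)\big),\notag\\
\mathfrak S\,\big((\nabla_xR)(y,z)+R(\tau(x,y),z)\big)=0.\label{b2}
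\end{gather}
Evaluating the first one on $(e_i,e_k,\bar e_j)$ and separating types, we get the known formulas (cf. \cite{DV1,Yu})
\begin{align}
R_{k\bar ji\bar l}-R_{i\bar jk\bar l}&=\sum_pN_{ikp}\ov{N_{pjl}},\label{b11}\\
g(R(e_i,e_k)e_l,\bar e_j)&=-\nabla_{\bar j}N_{ikl}.\label{b20}
\end{align}
Its $(1,0)$-part on $(e_i,e_k,e_l)$ is $\mathfrak S\,R(e_i,e_k)e_l=0$. By \eqref{b20} this says
\begin{equation}\label{hol}
\nabla_{\bar j}\psi=0.
\end{equation}
If $W\subset T$ is a parallel subbundle, $u\in W$ and $y\in W^\perp$, then one term of \eqref{b11} drops out, and for all $w,x\in T$
\begin{equation}\label{mix}
g(R(u,\bar w)x,\bar y)=\sum_pN(x,u,e_p)\ov{N(e_p,w,y)}.
\end{equation}
For such a $W$ let $K_W=\sum R(e_i,\bar e_i)$, summed over a unitary frame of $W$. We write $\nabla'_W$ and $\nabla''_W$ for the derivatives along $W$ and $\ov W$.

\begin{lemma}\label{boch}
Let $M$ be compact and $W\subset T$ parallel. For every tensor field $\Phi$,
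$$
\int|\nabla'_W\Phi|^2=-\int\sum_{e_i\in W}\la\nabla^2_{\bar i,i}\Phi,\Phi\ra,\qquad
\int|\nabla'_W\Phi|^2-\int|\nabla''_W\Phi|^2=\int\la K_W\cdot\Phi,\Phi\ra .
$$
\end{lemma}

\begin{proof}
Since $\tau(z,\cdot)$ is trace-free, $\tr\nabla z$ is the Riemannian divergence of a vector field $z$. Taking $z=\sum_{e_i\in W}\la\nabla_i\Phi,\Phi\ra\bar e_i$ gives the first formula. The same holds with $e_i$ and $\bar e_i$ exchanged, and the difference is the second formula.
\end{proof}

\begin{lemma}\label{split}
Let $M$ be complete and simply connected, and let $W\subset T$ be parallel. If $N$ has no component involving both $W$ and $W^\perp$, then $M$ is a product of almost Hermitian manifolds with $(1,0)$-tangent bundles $W$ and $W^\perp$.
\end{lemma}

\begin{proof}
The difference between $\nabla$ and the Levi-Civita connection is a sum of permutations of $g(\tau(\cdot,\cdot),\cdot)$, so it has no mixed component either. Hence de Rham's theorem applies, and $J|_W$ is constant along $W^\perp$ and vice versa.
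\end{proof}

We will use two facts about a complex semisimple Lie algebra $\hg\subset\mathfrak{gl}(V)$ acting irreducibly on $V$.
\begin{itemize}
\item[(A)] If there is a nonzero symmetric bilinear map $X:V\times V\to V$ with $X(u,\cdot)\in\hg$ for all $u$, then $\hg$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. This is part of Cartan's classification of irreducible algebras with nonzero first prolongation, completed in \cite{KN}; the other algebras in the list contain the scalars.
\item[(B)] If $\hg$ preserves a nonzero $2$-form, then it preserves no nonzero $3$-form. Indeed, all weights of $V$ are then odd on the sum of the positive coroots \cite[Ch.~VIII, \S7.5]{Bou}.
\end{itemize}

\subsection{The grading operator}
At a point of $M$, let $F=\{v\in T:\psi(v,\cdot,\cdot)=0\}$ and $S=F^\perp$. The next result needs no assumption on the curvature.

\begin{proposition}\label{grad}
We have $N(F,T,S)=0$ and $N(S,S,F)=0$, and for $a\in S$ the form $N(a,\cdot,\cdot)$ is symmetric on $F$. There is a unique Hermitian operator $H$ on $S$ such that
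$$
N(x,y,z)=\psi(x,y,Hz),\qquad x,y,z\in S,
$$
and it satisfies
\begin{equation}\label{der}
\psi(Hx,y,z)+\psi(x,Hy,z)+\psi(x,y,Hz)=\psi(x,y,z).
\end{equation}
\end{proposition}

\begin{proof}
Skew-symmetrize \eqref{b11} in $j,l$. The left-hand side becomes a Hermitian form in the pairs $(i,k)$ and $(j,l)$. The right-hand side becomes $\sum_pN_{ikp}(\ov{\psi_{jlp}}-\ov{N_{jlp}})$. Therefore
\begin{equation}\label{herm}
\sum_pN_{ikp}\ov{\psi_{jlp}}=\sum_p\psi_{ikp}\ov{N_{jlp}}.
\end{equation}
If $e_i\in F$, this says that $\sum_p\ov{N_{ikp}}e_p\in F$, so $N(F,T,S)=0$. The next two claims follow from $\psi(S,S,F)=0$ and $\psi(S,F,F)=0$.

Now view $N$ and $\psi$ as maps $S\to\Lambda^2S^*$ through their last argument. Then $\psi$ is injective, and \eqref{herm} reads $N\psi^*=\psi N^*$. Hence $N=\psi H$ with $H=N^*\psi(\psi^*\psi)^{-1}$, and $\psi H\psi^*=\psi H^*\psi^*$ gives $H=H^*$. Taking the cyclic sum of $N=\psi H$ gives \eqref{der}.
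\end{proof}

In a frame of $S$ with $He_i=h_ie_i$ we thus have $N_{ikl}=h_l\psi_{ikl}$, and $h_i+h_k+h_l=1$ whenever $\psi_{ikl}\ne0$. Formula \eqref{b11} gives
\begin{equation}\label{diag}
R_{k\bar ki\bar i}-R_{i\bar kk\bar i}=-h_i\sum_ph_p|\psi_{ikp}|^2 .
\end{equation}
In particular $R_{i\bar kk\bar i}$ is real, hence equal to $R_{k\bar ii\bar k}$, and so
\begin{equation}\label{swap}
R_{k\bar ki\bar i}-R_{i\bar ik\bar k}=\sum_ph_p(h_k-h_i)|\psi_{ikp}|^2 .
\end{equation}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}
Throughout this section $M$ is compact, connected and quasi-K\"ahler, and $K\ge0$.

\subsection{The almost K\"ahler factor}

\begin{proposition}\label{first}
The form $\psi$ is parallel, $K|_S=0$, and $\tM$ splits according to $T=F\oplus S$. The factor tangent to $F$ is almost K\"ahler.
\end{proposition}

\begin{proof}
By \eqref{hol} and Lemma \ref{boch}, in an eigenframe of $K$ with eigenvalues $\kappa_i\ge0$ we have
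$$
\int|\nabla'\psi|^2=-\int\sum(\kappa_i+\kappa_k+\kappa_l)|\psi_{ikl}|^2 .
$$
So $\nabla\psi=0$, and the eigenvectors with $\kappa_i>0$ lie in $F$. Hence $F$ and $S$ are parallel, and $K|_S=0$.

By Proposition \ref{grad}, the only possible mixed component of $N$ is $A=N|_{S\times F\times F}$, which is symmetric in its last two arguments. Since the curvature preserves $F$, formula \eqref{b20} gives $\nabla''_SA=0$. Formula \eqref{mix} gives $K_F|_S=0$, whence $K_S|_S=0$. It also gives
$$
g(K_Sx,\bar y)=\sum_{a,p}A(e_a,x,e_p)\ov{A(e_a,y,e_p)},\qquad x,y\in F.
$$
Lemma \ref{boch} now yields $\int|\nabla'_SA|^2=-2\int|(K_S)|_F|^2$. Thus $K_S|_F=0$, and its trace is $|A|^2$. So $A=0$ and Lemma \ref{split} applies.
\end{proof}

From now on we restrict all tensors to $S$. Summing \eqref{swap} over $k$ and using $K=0$, we obtain
\begin{equation}\label{ric}
\tr R(e_i,\bar e_i)+\sum_{k,p}h_p(h_k-h_i)|\psi_{ikp}|^2=0 .
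\end{equation}

\subsection{The derivative of $H$}
Let $\kg\subset\mathfrak u(S)$ be the stabilizer of $\psi$, and let $\ggo\subset\End S$ be its complexification. These are parallel bundles of reductive Lie algebras. The curvature takes values in $\ggo$, and $H-\frac13\in\ggo$ by \eqref{der}. For $u,v\in S$ put
$$
X(u,v)=(\nabla_uH)v,\qquad Y_q=X(\cdot,e_q).
$$
Since $\nabla_{\bar u}H=(\nabla_uH)^*$, the operator $H$ is parallel if and only if $X=0$. Formula \eqref{b20} becomes
\begin{equation}\label{RY}
R(e_i,e_k)=-\sum_q\psi_{ikq}Y_q^* .
\end{equation}
As $\psi$ has no kernel on $S$, every $Y_q$ lies in $\ggo$. Therefore
\begin{equation}\label{prol}
X(u,\cdot)\in\ggo\quad\text{and}\quad X(\cdot,v)\in\ggo\qquad\text{for all }u,v\in S .
\end{equation}

Decompose one fibre of $S$ orthogonally into $\kg$-irreducible subspaces. They extend to parallel subbundles on $\tM$, and $H$ preserves them. If $u$ and $v$ lie in different summands, then by \eqref{prol} the vector $X(u,v)$ lies in both, so it vanishes. We call a summand $V$ \emph{active} if $X|_{V\times V}$ is not identically zero.

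\begin{lemma}\label{act}
Let $V$ be active, and let $\ggo_V\subset\ggo$ be the ideal of elements that vanish on $V^\perp$. Then $\ggo_V$ is semisimple and acts irreducibly on $V$. One of the following holds:
\begin{enumerate}
\item[(I)] $\psi$ has no component involving both $V$ and $V^\perp$;
\item[(II)] the part of $\psi$ involving $V$ is $\sigma\wedge\theta$, where $\sigma$ is a symplectic form on $V$, and $\theta=g(\cdot,\bar t)$ for a unit vector $t$ spanning a $\ggo$-invariant line $L\subset V^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,v\in V$, both $X(u,\cdot)$ and $X(\cdot,v)$ lie in $\ggo_V$, so $\ggo_V\ne0$. Write $V=U\otimes U'$, where $\ggo_V$ acts irreducibly on $U$ and trivially on $U'$. The vector $X(u_1\otimes w_1,u_2\otimes w_2)$ lies in $(U\otimes w_1)\cap(U\otimes w_2)$. If $\dim U'\ge2$, it vanishes for independent $w_1,w_2$, and hence always. So $V$ is $\ggo_V$-irreducible.

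In particular $\ggo_V$ fixes no covector of $V$, and $\psi(V,V^\perp,V^\perp)=0$. A central element of $\ggo_V$ acts on $V$ as a scalar, and this scalar is zero because $\psi$ involves $V$. So $\ggo_V$ is semisimple.

By Schur's lemma, the component of $\psi$ in $\Lambda^2V^*\otimes(V^\perp)^*$ is zero or of the form $\sigma\otimes\theta$ with $\sigma$ symplectic. In the second case $\psi|_V=0$ by (B). Moreover $\ggo$ preserves $\sigma\otimes\theta$, hence the line $L$.
\end{proof}

An active summand is not isomorphic to any other summand as a $\ggo$-module. So the deck group permutes the finitely many summands with $\ggo_V\neq 0$. After passing to a finite cover, we may assume that the active summands and their lines $L$ are defined on $M$.

Suppose that $H|_V$ is an orthogonal projection, with kernel $V_0$ and image $V_1$. Then $X(u,\cdot)$ exchanges $V_0$ and $V_1$. In case (I), $\psi|_V\in\Lambda^2V_0^*\otimes V_1^*$.

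\begin{lemma}\label{proj}
In case {\rm(I)}, assume that $H|_V$ is a projection and that $X(V,V_1)=0$ on an open set. Then $X|_{V\times V}=0$ on that set.
\end{lemma}

\begin{proof}
The assumption says that derivatives along $V$ preserve $V_1$. For sections $a$ of $V_0$ and $v$ of $V_1$ we have $\tau(a,v)=0$, so $[a,v]$ is a section of $V$. Hence $R(a,v)$ preserves $V_1$.

For $e_q\in V_0$, the operator $Y_q\in\ggo$ has image in $V_1$. Its action on $\psi$ gives $\psi(Y_qv,V_0,V_0)=0$, so $Y_q$ kills $V_1$. Thus $Y_q^*$ kills $V_0$ and maps $V_1$ into $V_0$. By \eqref{RY}, the same is true of $R(a,v)$, and so $R(a,v)=0$. The covectors $\psi(a,v,\cdot)$ span $V_0^*$, whence $Y_q=0$ for all $e_q\in V_0$.
\end{proof}

\begin{proposition}\label{caseI}
In case {\rm(I)}, $\dim_\CC V=3$ and $H|_V$ is a projection of rank one.
\end{proposition}

\begin{proof}
By Lemma \ref{split}, $V$ is tangent to a factor of $\tM$. The curvature of this factor lies in $\ggo_V$, so it is trace-free. By \eqref{ric},
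$$
\sum_{k,p}h_p(h_k-h_i)|\psi_{ikp}|^2=0\qquad\text{for each }e_i\in V.
$$
Multiply by $h_i-h_i^2$, sum over $i$, and symmetrize in $i,k$. If $\psi_{ikp}\ne0$, then $(h_i-h_i^2)-(h_k-h_k^2)=(h_i-h_k)h_p$. We obtain
$$
\sum_{i,k,p}h_p^2(h_i-h_k)^2|\psi_{ikp}|^2=0 .
$$
Hence $\psi_{ikp}\ne0$ implies that $(h_i,h_k,h_p)$ is $(\frac13,\frac13,\frac13)$ or a permutation of $(0,0,1)$.

At each point, therefore, $V=V'\oplus V''$, where $H=\frac13$ on $V'$, $H$ is a projection on $V''$, and $\psi$ has no mixed component. For $\xi\in\ggo$, $x\in V'$ and $y,z\in V''$, invariance of $\psi$ gives $\psi(\xi x,y,z)=0$. So $V'$ is $\ggo$-invariant, and it is $0$ or $V$. By continuity the same alternative holds at all points. Since $V$ is active, $H|_V$ is a projection. If $\dim V=3$, it has rank one because its trace is $1$.

Suppose now that $\dim V\ge4$. Neither $\mathfrak{sl}(V)$ nor $\mathfrak{sp}(V)$ preserves a nonzero $3$-form. So by \eqref{prol} and (A), the symmetric part of $X|_{V\times V}$ vanishes. For $a\in V_0$ and $v\in V_1$, the vector $X(a,v)=-X(v,a)$ lies in $V_0\cap V_1=0$. For $v,v',v''\in V_1$, the number $\psi(X(v,v'),v'',a)$ is skew in $v,v'$. It is symmetric in $v',v''$ because $X(v,\cdot)\in\ggo$. So it vanishes, and $X(V,V_1)=0$. By Lemma \ref{proj}, $V$ is not active, a contradiction.
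\end{proof}

\begin{proposition}\label{caseII}
Case {\rm(II)} does not occur.
\end{proposition}

\begin{proof}
Let $\dim V=2m$. By Schur's lemma, $\sum_p|\sigma(u,e_p)|^2=s^2$ for some constant $s>0$ and all unit vectors $u\in V$.

Write $Ht=ct$. As before, \eqref{prol} shows that $X(t,L^\perp)=X(L^\perp,t)=0$. So $X(t,\cdot)\in\ggo$ acts only on $L$, and it vanishes because it preserves $\sigma\otimes\theta$. Thus $c$ is constant, and the derivatives of $H$ along $L$ and $\ov L$ vanish.

\smallskip
\emph{The eigenvalues.} Let $u\in V$ be a unit eigenvector of $H$ with eigenvalue $h$. By \eqref{der}, $\sigma$ pairs $u$ only with the eigenspace of $h'=1-c-h$. By \eqref{mix}, $R(u,\bar u)$ acts on $L$ as $-h'cs^2$ and vanishes on the rest of $V^\perp$. As it preserves $\sigma\otimes\theta$, its trace on $V$ is $mh'cs^2$. So \eqref{ric}, divided by $s^2$, reads
$$
(m-1)h'c+c(h'-h)+h'(c-h)=0,\qquad\text{that is,}\qquad (m+1)ch'-ch-hh'=0 .
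$$
Exchanging $h$ and $h'$ and subtracting, we get $c(h'-h)=0$. If $c\ne0$, then $H|_V=\frac{1-c}2$ is parallel, and $V$ is not active. Hence $c=0$ and $hh'=0$ for every eigenvalue $h$.

\smallskip
\emph{The curvature.} For $u,w\in V$ and $x\in V^\perp$, the following endomorphisms vanish on $V$:
\begin{equation}\label{van}
R(x,\bar x),\qquad R(t,\bar u),\qquad R(u,\bar t),\qquad R(u,w),\qquad R(\bar u,\bar w).
\end{equation}
The first vanishes by \eqref{mix} and $hh'=0$. The second vanishes by \eqref{mix} and $\psi|_V=0$. The fourth vanishes by \eqref{RY} and $X(\cdot,t)=0$. The other two are adjoints of these up to sign. In particular $K_L$ and $K_V$ vanish on $V$.

\smallskip
\emph{Integration.} Regard $X$ and $Z=\nabla'_VX$ as tensors on $V$. Since $R(u,\bar t)$ vanishes on $V$, the operators $\nabla''_L$ and $\nabla'_V$ commute on such tensors. From $\nabla''_LH=0$ we get $\nabla''_LX=0$ and $\nabla''_LZ=0$. Lemma \ref{boch} with $W=L$ then gives $\nabla'_LZ=0$.

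Let $R_V\in V^*\otimes\ov V{}^*\otimes\End V$ be the restriction of $R$. Apply \eqref{b2} to $(u,t,\bar w)$ with $u,w\in V$. Since $\tau(u,t)\in\ov V$, formulas \eqref{van} and \eqref{RY} give
\begin{equation}\label{RV}
(\nabla_tR_V)(u,\bar w)=(\nabla_{\bar w}R)(u,t)|_V=\sum_q\sigma(u,e_q)\,\big((\nabla_wY)_q\big)^* .
\end{equation}
Thus $\nabla'_LR_V$ is the image of $\ov Z$ under a parallel injective bundle map. From $\nabla'_LZ=0$ we deduce $\nabla''_L\nabla'_LR_V=0$. The first formula of Lemma \ref{boch} gives $\nabla'_LR_V=0$, and so $Z=0$.

Now Lemma \ref{boch} with $W=V$ and $\Phi=X$ gives $\nabla''_VX=0$. Its first formula, with $\Phi=H|_V$, gives $\int|X|^2=0$ on $V$. This is a contradiction.
\end{proof}

\subsection{The parallel part}
By Propositions \ref{caseI} and \ref{caseII}, the active summands are tangent to factors $P_1,\dots,P_r$ of $\tM$ as in Theorem \ref{th1}. Let $S'$ be the sum of the other summands. On $S'$ both $H$ and $N$ are parallel.

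\begin{proposition}\label{sign}
If $\psi_{ikl}\ne0$ in an eigenframe of $S'$, then either $h_i,h_k,h_l$ are all positive or they are a permutation of $(0,0,1)$.
\end{proposition}

\begin{proof}
On $\tM$, decompose $S'$ orthogonally into irreducible parallel subbundles $V_a$. On $V_a$ the operator $H$ is a constant $h_a$. Call $(a,b,c)$ a \emph{triple} if $\psi(V_a,V_b,V_c)\ne0$. Every index belongs to a triple.

For $b\ne a$, formula \eqref{mix} shows that $K_{V_a}|_{V_b}$ is parallel. So it is a scalar $r_{ab}$, and
\begin{equation}\label{rab}
r_{ab}\dim V_b=-h_b(1-h_a-h_b)\sum_{e_k\in V_a,\ e_i\in V_b,\ p}|\psi_{ikp}|^2 .
\end{equation}
Since $K=0$, the operator $K_{V_a}$ acts on $V_a$ as the scalar $r_a=-\sum_{b\ne a}r_{ba}$. We claim the following, where signs are taken in $\{-,0,+\}$.
\begin{enumerate}
\item[(i)] If $(a,b,c)$ is a triple other than $(a,a,a)$, then $r_a$ has the sign of $h_bh_c$.
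\item[(ii)] If there is no triple $(a,a,c)$, then $r_a$ has the sign of $h_a(1-h_a)$.
\item[(iii)] If $h_a=0$, then $r_a=0$.
\end{enumerate}
Indeed, $K_{V_a}$ annihilates $\psi$. So $r_a=-r_{ab}-r_{ac}$ if $b,c\ne a$, and $2r_a=-r_{ac}$ if $b=a\ne c$. Together with \eqref{rab} this proves (i). Next, \eqref{rab} gives
$$
r_a\dim V_a=h_a\sum_{e_i\in V_a,\ e_k\perp V_a,\ p}h_p|\psi_{ikp}|^2 ,
$$
which proves (iii). Under the hypothesis of (ii) we may symmetrize in $k,p$, and this replaces $h_p$ by $\frac12(1-h_a)$.

Suppose that $h_a<0$. If there is a triple $(a,a,c)$, then $h_c>0$ and $r_a<0$ by (i). Otherwise $r_a<0$ by (ii). By (i) again, a triple that contains a negative eigenvalue consists of two negative eigenvalues and one greater than $1$.

So if $H$ has a negative eigenvalue, there is a $c$ with $h_c>1$. Every triple containing $c$ contains a negative eigenvalue, hence two. Then (i) gives $r_c>0$ and (ii) gives $r_c<0$, which is absurd. Thus $H\ge0$.

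Finally, if $h_a=0$ and $(a,b,c)$ is a triple, then $h_bh_c=0$ by (iii) and (i).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}$]
By Proposition \ref{sign} we can write $S'=S_+\oplus(E_0\oplus E_1)$, where $H$ has eigenvalues in $(0,1)$ on $S_+$ and equals $j$ on $E_j$. Moreover $N$ has no component mixing $S_+$ with $E_0\oplus E_1$. Proposition \ref{first} and Lemma \ref{split} give the splitting, with $M_0$, $M_1$, $M_2$ tangent to $F$, $S_+$, $E_0\oplus E_1$. It remains to identify $M_1$ and $M_2$.

On $M_1$ put $g'=g(H^{-1}\cdot,\cdot)$. This metric is complete and parallel, so $\nabla$ is its Chern connection. The tensor $g'(\tau(x,y),z)=\psi(x,y,z)$ is totally skew and has no kernel. So $g'$ is strictly nearly K\"ahler. A complete strictly nearly K\"ahler manifold is compact \cite{G,N1}.

On $M_2$ the only component of $N$ is $N(E_0,E_0,E_1)$. By \eqref{b20}, $R$ has type $(1,1)$. By \eqref{b11}, it has the symmetries of a K\"ahler curvature tensor. Since it preserves $E_0$ and $E_1$, its only components are those with all four arguments in the same $E_j$. For $v,w\in E_1$, the operator $R(v,\bar w)$ then acts only on $E_1$ and annihilates $\psi$, so it vanishes.

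Hence $E_1$ has a parallel unitary frame $v_1,\dots,v_q$. As $\tau(v_\alpha,\cdot)=0$, the Lie derivative along $v_\alpha$ equals $\nabla_{v_\alpha}$. So the $v_\alpha$ and $\bar v_\alpha$ commute and preserve $g$, $J$ and $\psi$. On a local quotient $Y$, the connection $\nabla$ induces a torsion-free Hermitian connection. Thus $Y$ is K\"ahler.

The $1$-forms $\theta_\alpha$ dual to the $v_\alpha$ satisfy $d\theta_\alpha=\theta_\alpha(\tau)=\bar\sigma_\alpha$, where the $\sigma_\alpha$ are parallel $(2,0)$-forms on $Y$. They are independent and have no common kernel, because $\psi$ has no kernel. Each non-flat local de Rham factor of $Y$ therefore carries a nonzero parallel $(2,0)$-form, so it is hyperk\"ahler. In local coordinates with $v_\alpha=\partial/\partial w_\alpha$ we recover the model of Definition \ref{nil}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
If the holonomy is irreducible, there is only one factor. It is not $M_2$, which is reducible, and it is not a $P_j$ if $\dim_\RR M\ge8$. If it is $M_1$, then $H$ is scalar, so $g$ is nearly K\"ahler.

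For the second statement, the restrictions of $\omega$ to $F$ and to $E_0$ are closed nonnegative $(1,1)$-forms that descend to $M$. If $n=\dim_\CC M$, then $d\omega^{n-1}=0$ for reasons of type. Pairing with $\omega^{n-1}$ shows that these forms can be exact only if $F=E_0=0$, and then $E_1=0$ too.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
The hypothesis gives $K\ge0$, so Theorem \ref{th1} applies. On $S$ the operators $R(e_i,\bar e_i)$ are nonnegative and have sum zero. So the $(1,1)$-part of $R$ vanishes on $S$. By \eqref{diag}, $M_1$ is a point.

The factor $M_2$ is flat with parallel torsion. Being complete and simply connected, it is a Lie group on which the parallel fields are left-invariant, with bracket $-\tau$. This bracket is $2$-step nilpotent and $J$ is anti-bi-invariant.

We must exclude the $P_j$. Let $V=V_0\oplus V_1$ be an active summand, and let $v$ be a local unit section of the line $V_1$. Applying \eqref{b2} to $(e_i,e_k,\bar e_j)$ gives $(\nabla_{\bar j}R)(e_i,e_k)=-\sum_pN_{ikp}R(\bar e_p,\bar e_j)$. By \eqref{RY} this is equivalent to
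\begin{equation}\label{XX}
(\nabla^2_{j,m}H)e_q=h_q\sum_l\psi_{qjl}\,Y_l^*e_m .
\end{equation}
In particular $\nabla^2_{j,m}H$ kills $V_0$. Differentiating $H^2=H$ twice in a direction $u\in V$ therefore gives $X(u,X(u,a))=0$ for $a\in V_0$. Write $X(u,a)=\alpha(u,a)v$. Then
$$
\alpha(u,a)\,X(u,v)=0\qquad\text{for all }u\in V,\ a\in V_0 .
$$
This identity is polynomial in $u$, so $X(V,V_1)=0$ on the open set where $\alpha\ne0$. By Lemma \ref{proj} that set is empty.

Thus $Y_l=0$ for $e_l\in V_0$, and \eqref{XX} gives $\nabla'_VX=0$. Lemma \ref{boch} gives first $\nabla''_VX=0$ and then $X=0$, a contradiction.

Finally, suppose that the bisectional curvature vanishes. On $M_0$ we have $\psi=0$, so $\sum N_{ikp}\ov{N_{pki}}=\frac12|N|^2$. By \eqref{b11}, $N=0$ there, and $M_0$ is flat. \qed

\section{Existence of the factors}\label{ex}
Every compact K\"ahler manifold of nonnegative Ricci curvature is an example with $\tM=M_0$. We now treat the other three kinds of factor.

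\subsection{Nearly K\"ahler factors}

\begin{proposition}
Let $(M,g',J)$ be a compact simply connected strictly nearly K\"ahler manifold. There is a parallel positive Hermitian operator $Q$ such that $g'(Q\cdot,\cdot)$ is quasi-K\"ahler with $K=0$.
\end{proposition}

\begin{proof}
The form $\psi$ of $g'$ is parallel \cite{Ki}. Let $\cg$ be the space of parallel Hermitian operators that annihilate it. The positive elements of $1+\cg$ form a bounded set, since each eigenvalue belongs to a triple of eigenvalues with sum $3$. Choose $Q$ to maximize the determinant on this set. Then $\tr(Q^{-1}\xi)=0$ for all $\xi\in\cg$.

The center of the holonomy algebra $\hg$ is contained in $\sqrt{-1}\,\cg$, and $Q^{-1}$ commutes with $\hg$. So $Q^{-1}$ is orthogonal to $\hg$. Since $N$ is totally skew, \eqref{b11} and its conjugate give $R_{i\bar jk\bar l}=R_{k\bar li\bar j}$. Thus $R$ is a symmetric operator on $\End T$ with values in $\hg\otimes\CC$, and $R(Q^{-1})=0$.

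The metric $g'(Q\cdot,\cdot)$ has the same Chern connection as $g'$. So it is quasi-K\"ahler, and its second Chern--Ricci curvature is $R(Q^{-1})$.
\end{proof}

\subsection{Factors of nilpotent type}
On the model of Definition \ref{nil}, consider the connection that makes the $\theta_\alpha$ parallel and is the Levi-Civita connection on forms from $Y$. Its torsion is given by the $(0,2)$-forms $\bar\sigma_\alpha$. So it is the Chern connection, the model is quasi-K\"ahler, and $K=0$. Reversing $J$ along $\CC^q$ gives an integrable structure, which extends the correspondence $J\mapsto J^-$ of \cite{DLV}.

\begin{example}
Let $Y$ be a K3 surface of Picard number $20$, with a Ricci-flat K\"ahler metric and holomorphic $2$-form $\sigma$. The periods of $\bar\sigma$ form a lattice $\Lambda\subset\CC$. So there is a principal $\CC/\Lambda$-bundle over $Y$ with a connection of curvature $\bar\sigma$. Its total space is a compact manifold of nilpotent type which is not Chern-flat.
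\end{example}

\subsection{Six-dimensional factors}

\begin{proposition}
The manifold $S^2\times T^4$ has a quasi-K\"ahler structure with $K=0$ whose Nijenhuis tensor has rank one and is not parallel.
\end{proposition}

\begin{proof}
Let $\la\cdot,\cdot\ra$ be the wedge product on the space $\RR^{3,3}$ of constant $2$-forms on $T^4=\RR^4/\ZZ^4$. We construct below a smooth spacelike immersion $f:S^2\to\RR^{3,3}$ such that
\begin{equation}\label{null}
\la f,f\ra=1,\qquad\la\Delta f,\Delta f\ra=0,
\end{equation}
where $\Delta$ is the Laplacian of the induced metric.

Given $f$, let $z$ be a conformal coordinate on $S^2$ and let $\omega_\Sigma$ be the area form. We have $\la f_z,f_z\ra=\la f_z,f\ra=0$ and $\la f_z,f_{\bar z}\ra>0$. So $f_z$ is a $(2,0)$-form for a unique complex structure $J_z$ on $T^4$, and $f$ is a definite $(1,1)$-form for $J_z$. We orient $S^2$ so that $f$ is positive. Put $J=J_{S^2}\oplus J_z$ and $\omega=\omega_\Sigma+f$. Then
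$$
d\omega=dz\wedge f_z+d\bar z\wedge f_{\bar z},
$$
so the structure is quasi-K\"ahler and $|\psi|$ is a nonzero constant. As $\psi$ is a section of a line bundle, \eqref{hol} shows that it is parallel. Hence $\tr R=0$.

Since $\psi$ is parallel, $d\psi=\sum_ph_p\,\ov{\iota_{e_p}\psi}\wedge\iota_{e_p}\psi$. This $4$-form is decomposable exactly when $H$ has rank one. On the other hand, $d\psi$ is a constant multiple of $\omega_\Sigma\wedge\Delta f$, which is decomposable by \eqref{null}. So $H$ is a projection of rank one, and the right-hand side of \eqref{b11} vanishes. The $(1,1)$-part of $R$ thus has the K\"ahler symmetries, and $\tr R=0$ gives $K=0$.

Comparing the two expressions for $d\psi$, we see that the restriction of $\omega$ to $\ker H$ is $\omega_\Sigma+\lambda\Delta f$ for a constant $\lambda\ne0$. If $H$ were parallel, this form would be closed, so $\Delta f$ would be constant. That is impossible, since $\int\Delta f=0$ and $\la\Delta f,f\ra=-2$.

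\smallskip
It remains to find $f$. We take
$$
f(x)=\big(\sqrt{1+|u(x)|^2}\,x,\ u(x)\big)\in\RR^3\oplus\RR^3,
$$
where $u:S^2\to\RR^3$ is even and $\|u\|_{C^1}\le\delta$, with $\delta$ small. The orthogonal complement of $f$ and of its tangent plane is negative definite. We trivialize it by projecting and orthonormalizing the basis of the second summand. Then $\Delta f=-2f+\mathcal H(u)$ with $\mathcal H(u):S^2\to\RR^3$, and \eqref{null} means $|\mathcal H(u)|=2$.

The operator $\mathcal H$ is affine in $\nabla^2u$, is odd in $u$, and preserves even functions. With $\Delta_0$ the round Laplacian, it has the form
$$
\mathcal H(u)=\Delta_0u+2u+B(x,u,du)\nabla^2u+b(x,u,du),\qquad B=O(\delta^2),\quad b=O(\delta^3).
$$
On even functions, $\Delta_0+2:W^{2,4}\to L^4$ is invertible. Let $\nu_k=(\cos kx_3^2,\sin kx_3^2,0)$. These unit vector fields tend weakly to zero, so $w_k=(\Delta_0+2)^{-1}(2\nu_k)$ is bounded in $W^{2,4}$ and tends to zero in $C^1$.

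Given $u$ as above, let $w$ be the even solution of
$$
\Delta_0w+2w+B(x,u,du)\nabla^2w=2\nu_k-b(x,u,du).
$$
Then $\|w-w_k\|_{W^{2,4}}\le C\delta^2$, with $C$ independent of $k$. Choose first $\delta$ small and then $k$ large. The map $u\mapsto w$ is then a compact continuous self-map of the $\delta$-ball of even $C^1$ functions. By Schauder's theorem it has a fixed point. This fixed point solves $\mathcal H(u)=2\nu_k$, and it is smooth by elliptic regularity.
\end{proof}

\end{document}
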